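# A rank proof of the Turaev–Viro theorem on infinite cyclic covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut a closed manifold $M$ along a hypersurface dual to $\chi\in H^1(M;\mathbb Z)$ and apply a TQFT over a field. Turaev and Viro showed that the invertible part of the resulting endomorphism depends, up to similarity, only on $(M,\chi)$. We deduce this from one decomposition in the infinite cyclic cover and the inequality $\operatorname{rank}(SPR)\le\operatorname{rank}P$. No isomorphism has to be constructed. The same decomposition gives Gilmer's refinement over Dedekind domains, and we show that the ideal in that refinement is always principal.

## Introduction

A topological quantum field theory, in the sense of Witten [W] and Atiyah [A], turns cobordisms into linear maps. A closed manifold $M$, cut open along a hypersurface $\Sigma$ dual to a class $\chi$, therefore yields an endomorphism $A$. Walker found that the number of nonzero eigenvalues of $A$, counted with multiplicity, is independent of $\Sigma$. Turaev and Viro improved this number to the similarity class of the invertible part of $A$. We know both results through the accounts in [G1] and [CG]. Gilmer wrote out Turaev and Viro's proof in [G1, §1], summarized it in [G2, §1], and gave a second proof, through strong shift equivalence, in [G3].

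These proofs compare two choices of $\Sigma$ by producing maps between the invertible parts and showing that they are isomorphisms. We compare only numbers. If $B$ comes from a second hypersurface, then for a fixed $m$ and every polynomial $p$, the map $A^mp(A)$ factors through $p(B)$. This gives an inequality of ranks, symmetry makes it an equality, and these ranks determine the similarity class. The case $p=1$ is Walker's result.

In §1 we give this proof. In §2 we treat Dedekind domains, so that both invariance theorems of [G1], numbered (1.1) and (2.3) there, are obtained in full. In §3 we compare the argument with earlier ones and say what is borrowed. The proofs use nothing from [G1] beyond its definitions.

## §1 The Turaev–Viro module

We work in the setting of [G1, §1]. Let $C$ be a cobordism category of closed oriented $n$-manifolds and compact oriented $(n+1)$-dimensional cobordisms. These may carry extra structure, such as the $p_1$-structures and banded links of [BHMV]. It is assumed that compact codimension-zero submanifolds in general position, in a manifold or in an infinite cyclic cover of it, inherit the structure. A *finite linearization* $(V,Z)$ over a commutative ring is a functor from $C$ to finitely generated modules. No other TQFT axiom is needed. In this section the ring is an arbitrary field $f$.

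Let $M$ be a closed $(n+1)$-manifold with structure, and let $\chi\in H^1(M;\mathbb Z)$. Write $M_\infty$ for the corresponding infinite cyclic cover and $T$ for its generating deck transformation. For a closed oriented hypersurface $\Sigma$ dual to $\chi$ and in general position, let $E(\Sigma)$ be $M$ slit along $\Sigma$, a cobordism from $\Sigma$ to itself. We allow $M$ and $\Sigma$ to be disconnected and $\chi$ to be imprimitive.

If $A$ is an endomorphism of a finite dimensional vector space $V$, the subspace $V_\flat=A^NV$ is the same for all $N\ge\dim V$. The restriction $A_\flat$ of $A$ to $V_\flat$ is an automorphism, the *invertible part* of $A$. The *Turaev–Viro module* is $V(\Sigma)_\flat$, made into an $f[t,t^{-1}]$-module by letting $t$ act as $Z(E(\Sigma))_\flat$.

Given two such hypersurfaces $\Sigma$ and $\Sigma'$, we write
$$V=V(\Sigma),\qquad V'=V(\Sigma'),\qquad A=Z(E(\Sigma)),\qquad B=Z(E(\Sigma')).$$

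**Theorem (1.1) (Turaev and Viro).** *The automorphisms $A_\flat$ and $B_\flat$ are similar. Thus the isomorphism class of the Turaev–Viro module depends only on $(M,\chi)$.*

All the topology is in the following lemma, which holds over any commutative ring.

**Lemma (1.2).** *There are an integer $m\ge1$ and linear maps $R:V\to V'$ and $S:V'\to V$ such that*
$$A^m\,p(A)=S\,p(B)\,R\qquad\text{for every polynomial }p.$$

*Proof.* A bicollar of $\Sigma$ gives a smooth map $M\to\mathbb R/\mathbb Z$ representing $\chi$, with $\Sigma$ as the oriented preimage of the regular value $0$. Lift it to $h:M_\infty\to\mathbb R$ with $h\circ T=h+1$. For each integer $i$, the covering projection identifies $h^{-1}(i)$ with $\Sigma$, and $h^{-1}[i,i+1]$ is a copy of $E(\Sigma)$. Let $h'$ be obtained in the same way from $\Sigma'$.

The function $h-h'$ descends to the compact manifold $M$, so it is bounded. After subtracting an integer from $h'$, we have $0<h-h'<m$ for some integer $m$. For each integer $j\ge0$, the set $h'^{-1}[0,j]$ then lies in the interior of $h^{-1}[0,j+m]$, and
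$$h^{-1}[0,j+m]\;=\;W\;\cup\;h'^{-1}[0,j]\;\cup\;T^jX,$$
where $W=\{h\ge0,\ h'\le0\}$ and $X=\{h'\ge0,\ h\le m\}$. This is a composition of cobordisms $\Sigma\to\Sigma'\to\Sigma'\to\Sigma$, the middle one being omitted if $j=0$. Since $T$ covers the identity of $M$, the cobordisms $T^jX$ and $X$ define the same morphism. Applying $Z$ gives
$$A^{j+m}=Z(X)\,B^j\,Z(W).$$
Put $R=Z(W)$ and $S=Z(X)$, and take linear combinations over $j$. ∎

*Proof of Theorem (1.1).* Take $N\ge\max(\dim V,\dim V')$ and $p\in f[x]$. The images of $A^{m+N}p(A)$ and $B^Np(B)$ are $p(A)V_\flat$ and $p(B)V'_\flat$. So the lemma, applied to $x^Np$, gives
$$\operatorname{rank}p(A_\flat)=\operatorname{rank}\big(S\,B^Np(B)\,R\big)\le\operatorname{rank}\big(B^Np(B)\big)=\operatorname{rank}p(B_\flat).$$
Exchanging $\Sigma$ and $\Sigma'$ gives the opposite inequality. Hence $p(A_\flat)$ and $p(B_\flat)$ have equal rank for every $p$, and so $A_\flat$ and $B_\flat$ are similar. ∎

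**Remark.** The last step is the usual rank criterion for similarity, which we recall. A finite dimensional space with an endomorphism $F$ is a direct sum of $f[x]$-modules $f[x]/(q^e)$, with $q$ monic and irreducible [J, Chapter 3]. Fix such a $q$ and an integer $j\ge1$. Inspecting each summand shows that
$$\operatorname{rank}q(F)^{j-1}-\operatorname{rank}q(F)^j=\deg q\cdot\#\{\text{summands } f[x]/(q^e)\text{ with }e\ge j\}.$$
Thus the ranks determine the summands.

## §2 Linearizations over Dedekind domains

Let $k$ be a Dedekind domain with fraction field $f$. Write $\nu_{\mathfrak p}$ for the valuation at a nonzero prime $\mathfrak p$. We recall the definitions of [G1, §2].

For an endomorphism $A$ of a finitely generated $k$-module $V$, put $V_0=\bigcup_j\ker A^j$ and $V_\sharp=V/V_0$. Then $A$ induces an injective endomorphism $A_\sharp$ of $V_\sharp$. Let $\ell_{\mathfrak p}$ be the length of $(\operatorname{coker}A_\sharp)_{\mathfrak p}$, and set
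$$\mathcal I(A)=\prod_{\mathfrak p}\mathfrak p^{\ell_{\mathfrak p}},\qquad k_{\mathcal I(A)}=\{x\in f:\nu_{\mathfrak p}(x)\ge0\text{ whenever }\mathfrak p\nmid\mathcal I(A)\}.$$
Let $A_\natural$ be the endomorphism induced on $V_\natural=V_\sharp\otimes k_{\mathcal I(A)}$.

We also put $d(A)=\det\big((A\otimes f)_\flat\big)\ne0$, where the determinant on the zero space is $1$. The next proposition shows in particular that the product defining $\mathcal I(A)$ is finite.

**Proposition (2.1).** *The element $d=d(A)$ lies in $k$ and generates $\mathcal I(A)$. Moreover $k_{\mathcal I(A)}=k[1/d]$, and $A_\natural$ is an automorphism.*

*Proof.* The torsion submodule of $V_\sharp$ has finite length, so the injection $A_\sharp$ maps it onto itself. The cokernel is therefore unchanged if we replace $V_\sharp$ by its torsion-free quotient $P$. We have
$$P\otimes f=(V\otimes f)/(V\otimes f)_0\cong(V\otimes f)_\flat,$$
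compatibly with $A$. So $A$ acts with determinant $d$ on each $P_{\mathfrak p}$, which is free over the discrete valuation ring $k_{\mathfrak p}$. Smith normal form gives $\ell_{\mathfrak p}=\nu_{\mathfrak p}(d)$.

Thus $d\in k$ and $\mathcal I(A)=dk$. An element of $f$ lies in $k_{\mathcal I(A)}$ exactly when some power of $d$ multiplies it into $k$. Finally, $d$ annihilates $\operatorname{coker}A_\sharp$, so the injection $A_\sharp$ becomes bijective when $d$ is inverted. ∎

Now let $(V,Z)$ be a finite linearization over $k$, and define $V,V',A,B$ as in §1.

**Theorem (2.2) (Gilmer).** *We have $\mathcal I(A)=\mathcal I(B)$, and $A_\natural$ and $B_\natural$ are similar over $k_{\mathcal I(A)}$.*

*Proof.* Theorem (1.1), applied after tensoring with $f$, gives $d(A)=d(B)=d$. So the ideals agree by (2.1).

Tensor the linearization with the flat $k$-algebra $k[1/d]$, keeping the same letters. Choose $N$ so large that $V_0=\ker A^N$ and $V'_0=\ker B^N$. Then $A^N$ identifies $A_\natural$ with the restriction of $A$ to $U=A^NV$. Likewise $B_\natural$ is identified with the restriction of $B$ to $U'=B^NV'$. Define
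$$\rho=B^NR:U\to U',\qquad \sigma=A^NS:U'\to U.$$
Lemma (1.2), applied to $x^N$ and $x^{N+1}$, gives the following identities on $U$:
$$\sigma\rho=A^{2N+m},\qquad \sigma B\rho=\sigma\rho A.\tag{2.3}$$

As $A$ is invertible on $U$, the map $\sigma$ is onto. By symmetry there is also a surjection $\sigma':U\to U'$. A surjective endomorphism of a Noetherian module is injective, so $\sigma'\sigma$ is injective and $\sigma$ is bijective. Now (2.3) shows that $\rho$ is bijective and that $B\rho=\rho A$. ∎

**Remark.** In [G1, (2.7)] the ideal is shown to be principal when $V(\Sigma)$ is free and $A$ is injective. The question is left open in [G1, §5] for the knot $5_2$. Proposition (2.1) removes both hypotheses. Its proof is the localization argument of [G1, (2.1)], preceded by the removal of torsion.

## §3 Comparison with other proofs

In our notation, the proof of Turaev and Viro rests on three relations, each coming from a gluing identity:
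$$RA=BR,\qquad SR=A^m,\qquad RS=B^m.$$
One then checks that $R$ carries $V_\flat$ into $V'_\flat$, that the restriction is onto, that it is injective, and that it intertwines the two automorphisms [G1, (1.2)–(1.4)]. The sketch in [G2] verifies the intertwining, asserts the invertibility, and refers to [G1] for details.

Our cobordisms $W$ and $X$ are theirs, and Lemma (1.2) could be derived from the first two relations. The simplification is that the lemma can be read directly from one decomposition, after which a rank inequality replaces all four checks.

Those checks are not concealed in the lemma, because its identity does not imply them. For example, take
$$A=(1),\qquad B=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad R=\begin{pmatrix}1\\1\end{pmatrix},\qquad S=\begin{pmatrix}1&0\end{pmatrix}.$$
Then $A^mp(A)=Sp(B)R$ for all $p$, although $RA\ne BR$ and $RV_\flat\not\subset V'_\flat$.

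The cost is an appeal to elementary divisors, and §1 exhibits no particular similarity. The argument from (2.3), read over a field, avoids elementary divisors and supplies a similarity. That version is closer to the original proof.

The proof in [G3] treats connected $M$ and primitive $\chi$. It uses the theorem that any two Seifert manifolds are related by isotopies and elementary surgeries. Each step replaces a product $PQ$ by $QP$, and these have similar invertible parts [F]. We need no theorem relating the two hypersurfaces, only the boundedness of $h-h'$. On the other hand, [G3] also obtains strong shift equivalence over any commutative ring, a further result which we do not reprove.

The algebra in §1 has classical antecedents. Ranks of powers, in the form of the Weyr characteristic, are used by Lippert and Strang [LS] to compare $PQ$ with $QP$. The products $SB^jR$ are the Markov parameters of linear systems theory, and our use of them is related to the uniqueness of minimal realizations [K]. We have not seen Walker's argument, and it may well be the case $p=1$ of our inequality. We have not found the full theorem proved this way in the literature.
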